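# Spin-Orbit Coupled Ultracold Gases in Deep Optical Lattices: An Asymptotically Exact Tight-Binding Model at Arbitrary Raman Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a tight-binding model for atoms with Raman-induced spin-orbit coupling (SOC) that includes the high-band contributions and becomes exact in deep lattices. The Peierls factor in the hopping is replaced by a ratio of Gamma functions, which is the same for every orbital. For the lowest band we also obtain the first finite-depth correction, and we prove error estimates that are uniform over all Raman fields. The model gives a scaling law for the breakdown of the Peierls substitution. It predicts a sequence of flat lowest bands when the SOC momentum exceeds half the lattice recoil momentum, and we confirm one member by an exact solution valid at every depth. We also determine the Raman field that closes the band gap at two atoms per site in a deep two-dimensional lattice.

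---

Raman-induced SOC has been combined with optical lattices in several experiments [1]. Such systems are usually modeled by the Peierls substitution, which attaches a spin-dependent phase to the ordinary hopping. Zhou and Cui [2] compared this model with the numerically computed spectrum, for an SOC momentum equal to half the lattice recoil momentum. They found that it fails already at weak Raman fields and attributed the failure to higher bands. They also found that the Raman field closes a band gap in two dimensions (2D), which produces reentrant superfluidity in mean-field theory. Numerical studies at larger SOC have shown that the lowest band becomes nearly flat at special Raman fields [3–6].

To our knowledge, no analytic replacement for the Peierls model has been given. At strong Raman coupling, the hoppings and flat-band fields are computed from numerical Bloch or Wannier functions for each parameter set [5,6]. The mathematical theory of tunneling [7,8] covers multicomponent Hamiltonians, but expresses the prefactor through transport equations that must be solved for each problem.

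In this work we solve those equations for the Raman lattice at any SOC momentum, through second order for the lowest orbital. The error analysis follows the method of Refs. [7,8], made uniform in the Raman field. The leading transport equation is an imaginary-time version of the Rosen–Zener problem [9]. An imaginary-time Landau–Zener problem plays a similar role in superconducting point contacts [10]. Proofs are given in the Supplementary Materials.

*Single-particle physics.* We consider the Hamiltonian of Ref. [2], with the origin at a lattice minimum ($\hbar=1$):

$$H=\frac{(p_x-q\sigma_z)^2}{2m}+\Omega_R\sigma_x+V_0\sin^2(k_Lx).\tag{1}$$

We set $k_L=1$ and $E_L=k_L^2/2m=1$, and define

$$\lambda=\sqrt{V_0},\qquad \omega=2\lambda,\qquad \gamma=q/k_L,\qquad \delta=\Omega_R/\omega .$$

Here $\omega$ is the oscillator frequency of a well. The deep-lattice limit is $\lambda\to\infty$ at fixed $\gamma>0$. The harmonic levels are $(n+\frac12)\omega\mp\Omega_R$, and we call them lower-spin and upper-spin levels. Without SOC, orbital $n$ has the hopping

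$$t_n=\frac{4}{\sqrt\pi}\frac{(-8\lambda)^n}{n!}\lambda^{3/2}e^{-2\lambda}\,[1+O(\lambda^{-1})],\qquad t\equiv t_0 .\tag{2}$$

Fix $3<\beta<4$ and a small $\xi>0$. Our main result is that there are on-site energies $\epsilon_n(\delta)$ and hoppings $\tau_n(\delta)$ with the following three properties, uniformly in $k$ and $\delta$.

**(i)** For $0\le\delta\le\frac12-\xi$, the two lowest bands $E_{1,2}(k)$ equal, up to $O(e^{-\beta\lambda})$, the eigenvalues of

$$h(k)=\begin{pmatrix}\epsilon_0(\delta)-2\tau_0(\delta)\cos\pi k&2t\sin\pi\gamma\,\sin\pi k\\ 2t\sin\pi\gamma\,\sin\pi k&\epsilon_0(-\delta)-2\tau_0(-\delta)\cos\pi k\end{pmatrix}.\tag{3}$$

**(ii)** Fix $n$. Whenever the $n$th lower-spin level is at least $\xi\omega$ away from all other harmonic levels, it gives the band

$$E(k)=\epsilon_n(\delta)-2\tau_n(\delta)\cos\pi k+O(e^{-\beta\lambda}).\tag{4}$$

No upper bound on $\delta$ is required. For an upper-spin level the same holds with $\delta\to-\delta$, for bounded $\delta$.

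**(iii)** In these ranges,

$$\boxed{\ \frac{\tau_n(\delta)}{t_n}=R(\delta)+O(\lambda^{-1}),\qquad R(\delta)=\frac{\Gamma(\frac12+\delta)^2}{\Gamma(\frac12+\delta+\gamma)\,\Gamma(\frac12+\delta-\gamma)}\ }\tag{5}$$

For the lowest orbital, with $r=\gamma/(1+2\delta)$ and $b=\frac14\delta(1-2\delta)-\delta\gamma r$,

$$\frac{\tau_0(\delta)}{t}=R+\frac{2\delta^2r^2R+b\,\partial_\delta R}{\lambda}+O(\lambda^{-2}),\tag{6}$$

$$\epsilon_0(\delta)=\lambda(1-2\delta)-\tfrac14+2\delta\gamma r+O(\lambda^{-1}).\tag{7}$$

Statements (i) and (ii) together describe the lowest band at every Raman field.

Since $R(0)=\cos\pi\gamma$, the Peierls model [model (A) of Ref. [2]] amounts to replacing $R(\pm\delta)$ by $R(0)$. At the opposite end, $R(\infty)=1$ restores the spinless hopping. For example, $q=k_L$ gives $R=(2\Omega_R-\omega)/(2\Omega_R+\omega)$, whereas the Peierls value is $-1$ at all fields.

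The correction to the Peierls factor survives in arbitrarily deep lattices. Under the barrier the momentum is imaginary and of size $\lambda$, so the SOC energy there is comparable to $\omega$. It rotates the spin during tunneling, while the Raman field damps the upper spin component. The factor $R$ is the amplitude for arriving in the initial spin state.

*Validity of the Peierls model.* For $q=k_L/2$, Ref. [2] measured the failure of model (A) by

$$\eta_\nu=|E_\nu(0)-E_\nu(k_L)|/W_\nu\qquad(\nu=1,2),$$

where $W_\nu$ is the bandwidth. Model (A) gives $\eta_\nu=0$.

At this SOC momentum $R(\delta)=\pi\delta+O(\delta^2)$, and the error in Eq. (5) improves to $O(\delta/\lambda)$ for $n=0$ (Sec. III). Take $\lambda\to\infty$ at fixed $Y=\pi\Omega_R^2/(\omega t)>0$. Then $t\ll\Omega_R\ll\omega$, and expanding the eigenvalues of Eq. (3) gives

$$E_{1,2}(k)=\epsilon_0(\pm\delta)\mp\frac{2t^2}{\Omega_R}\left[Y\cos\pi k+\sin^2\pi k+o(1)\right].$$

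The error $O(e^{-\beta\lambda})$ is negligible here because $\beta>3$. The bracket differs by $2Y$ between the zone center and the zone edge. Its total range is $(1+Y/2)^2$ for $Y\le2$ and $2Y$ otherwise. Therefore

$$\eta_1,\eta_2\ \longrightarrow\ \begin{cases}8Y/(2+Y)^2,&Y\le2,\\ 1,&Y\ge2.\end{cases}\tag{8}$$

This explains the rise and saturation in Fig. 2(a) of Ref. [2]. The two minima of the lowest band merge at $Y=2$. The 10% criterion of that work corresponds to $Y=38-12\sqrt{10}$, so that

$$\Omega_R^c\simeq0.13\sqrt{\omega t}.\tag{9}$$

The scale of breakdown is thus the geometric mean of the hopping and the orbital gap. Equation (9) gives $0.045E_L$ at $V_0=10E_L$ ($t\approx0.019E_L$), within the range $0.04$–$0.05E_L$ reported in Ref. [2]. At $V_0=5E_L$ it gives the overestimate $0.07E_L$; there $\Omega_R^c$ is no longer large compared with $t$.

*Flat bands.* The positive zeros of $R$ are simple and lie at

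$$\delta_j=\gamma-\tfrac12-j>0,\qquad j=0,1,\dots$$

By Eq. (6) and continuity, $\tau_0$ has a zero at $\delta_j-b(\delta_j)/\lambda+O(\lambda^{-2})$. The corresponding Raman fields are

$$\Omega_j=\omega\delta_j+\delta_j\left(\delta_j-\tfrac12\right)+\frac{2\gamma^2\delta_j}{1+2\delta_j}+O(\lambda^{-1}).\tag{10}$$

At these fields the width of the lowest band drops from order $t$ to $O(e^{-\beta\lambda})$, which is almost of order $t^2$. The gap above the band remains of order $\omega$.

Conversely, $|R|$ is bounded below when $\delta\ge\xi$ stays a fixed distance from the $\delta_j$, and the width is then of order $t$. Hence $q>k_L/2$ is the sharp threshold for flat lowest bands at Raman fields of order $\omega$ or larger. There are $\lceil q/k_L-\frac12\rceil$ flat-band windows. The case studied in Ref. [2] lies exactly at the threshold.

The largest flat-band field is

$$\Omega_0=2\left(\gamma-\tfrac12\right)\sqrt{V_0E_L}+2\left(\gamma-\tfrac12\right)^2E_L+O(E_L/\lambda).\tag{11}$$

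Even at $V_0=4E_L$, this gives $10.6E_L$ for $\gamma=2.01$ and $38.5E_L$ for $\gamma=4$. Both are within 8% of the numerical values $11.48E_L$ and $41.46E_L$ published in Ref. [6].

For $q=3k_L/2$ we have an exact result (Sec. IV). At every depth $V_0>0$, the lowest band satisfies $E_1(0)=E_1(k_L)$ when

$$\Omega_R=2E_L\left(1+\sqrt{1+V_0/E_L}\right).\tag{12}$$

Its expansion $2\lambda+2+O(\lambda^{-1})$ independently confirms both terms of Eq. (11).

*Band evolution in 2D.* We now add $p_y^2/2m+V_0\sin^2(k_Ly)$ and consider the gap at two atoms per site, whose closing drives the reentrance found in Ref. [2]. For $\delta\ge\frac12+\xi$ this gap is (Sec. V)

$$\Delta=\frac{4\gamma^2\omega\Omega_R}{4\Omega_R^2-\omega^2}\,[1+o(1)]-w_0-w_1,\tag{13}$$

where $w_n\simeq4|t_n|$ are the spinless bandwidths. A negative value means that the bands overlap. Since $w_1\simeq32\lambda t\gg w_0$, the critical field is

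$$\Omega_*=\left(\frac{q}{k_L}\right)^2\frac{E_L^2}{16\,t}.\tag{14}$$

Precisely, for any $\gamma>0$, any $0<\kappa<1$, and all sufficiently deep lattices, the gap is open for all $0\le\Omega_R\le(1-\kappa)\Omega_*$ and closed for all $\Omega_R\ge(1+\kappa)\Omega_*$.

In particular, the gap survives the level crossing at $2\Omega_R=\omega$, and the closing field grows exponentially with $\sqrt{V_0/E_L}$. Equation (14) requires $\Omega_*\gg\omega$. It is therefore not quantitative at the depth $5E_L$ used in Ref. [2].

*Summary.* We have obtained a nearest-neighbor model that reproduces the lowest band of a deep Raman lattice at every Raman field, together with the isolated higher bands. We have also found analytic laws for the failure of the Peierls substitution, the flat-band fields, and the 2D gap closing. Apart from Eq. (12), these results are asymptotic in the lattice depth. Equation (4) does not cover excited bands near level crossings, and we have not treated interactions. The predicted hopping, including its sign changes, can be measured by momentum-resolved spectroscopy.

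---

# Supplementary Materials

Write $s=\sin x$, $c=\cos x$, $T=\tan(x/2)$ and $\phi=1-\cos x$. Choose the spin basis in which

$$-\sigma_x=Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad i\sigma_z=J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

and put $X=JZ$ and $\Pi=(1-Z)/2$. The Hamiltonian becomes real:

$$H=-D^2-2\lambda\delta Z+\lambda^2s^2,\qquad D=\partial_x-\gamma J .$$

It commutes with the parity $\psi(x)\to Z\psi(-x)$. Conjugation by $J$ reverses the sign of $\delta$, so upper-spin levels are treated by allowing $\delta<0$.

In Secs. I–III, $n$ is fixed, $\delta$ is bounded below, and $2\delta$ stays a fixed distance from the odd integers $\le n$. This covers all cases in (i) and (ii), and all estimates are uniform on this set. The constants $C$ and $M$ may change from line to line.

Choose $2\pi/3<\ell'<\ell<\pi$ with $2\phi(\ell')>\beta$. Let $\theta$ be a smooth even cutoff, equal to 1 on $[-\ell',\ell']$ and supported in $(-\ell,\ell)$.

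## I. Single-well states

**(1) Level counting.** We use the standard harmonic approximation [7] for $-\partial_x^2+\lambda^2s^2$, either on $[-\ell,\ell]$ with Dirichlet conditions or on one cell with Bloch conditions. Its $n$th eigenvalue is $(2n+1)\lambda+O(1)$. Its rescaled eigenfunctions and their first derivatives converge in $L^2$ to those of the oscillator, uniformly in $k$.

Let $H_0=-\partial_x^2+\lambda^2s^2-\Omega_RZ+|\Omega_R|$, so that $H+|\Omega_R|=H_0+2\gamma J\partial_x+\gamma^2$. Since $H_0\ge-\partial_x^2$,

$$|\langle\psi,2\gamma J\psi'\rangle|\le\lambda^{-1/2}\langle\psi,H_0\psi\rangle+\gamma^2\lambda^{1/2}\|\psi\|^2 .$$

By the min–max principle, any fixed number of lowest eigenvalues of $H$ lie within $O(\sqrt\lambda)$ of the harmonic levels, for all $\Omega_R$. For the Dirichlet problem this holds in each parity sector.

The $n$th lower-spin level meets an upper-spin level of the same parity only when $2\delta$ is an odd integer $\le n$. It therefore gives a Dirichlet eigenvalue $\epsilon_n(\delta)$ separated from the rest of its sector by a gap of order $\lambda$. Let $u$ be the real normalized eigenfunction.

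**(2) Decay estimate.** For fixed $0<a\le\ell$, define $\phi_a(x)=\phi(\min(|x|,a))$ and

$$\|\psi\|_a=\|e^{\lambda\phi_a}\psi\|+\|e^{\lambda\phi_a}\psi'\|.$$

If $\psi(\pm\ell)=0$ and $E+|\Omega_R|\le C\lambda$, then

$$\|\psi\|_a\le\lambda^M\left(\|e^{\lambda\phi_a}(H-E)\psi\|+\|\psi\|\right).\tag{S1}$$

To prove this, take $\Phi=\lambda\phi_a-M_0\ln(1+\lambda\phi_a)$ with $M_0\ge1$. Integration by parts gives

$$\langle e^{2\Phi}\psi,(H-E)\psi\rangle=\|D(e^\Phi\psi)\|^2+\langle e^\Phi\psi,(\lambda^2s^2-\Phi'^2-\Omega_RZ-E)e^\Phi\psi\rangle .$$

Where $\lambda\phi\ge M_0$ and $|x|<a$, the identity $s^2=\phi(1+c)$ gives

$$\lambda^2s^2-\Phi'^2\ge\frac{M_0\lambda^2s^2}{1+\lambda\phi}\ge\tfrac12M_0(1+\cos\ell)\lambda .$$

This exceeds $(C+1)\lambda$ for large $M_0$. For $|x|>a$ the left side is of order $\lambda^2$. In the remaining region, $e^\Phi=O(1)$ and $\Phi'^2=O(\lambda)$. Hence

$$\|D(e^\Phi\psi)\|^2+\lambda\|e^\Phi\psi\|^2\le\|e^\Phi\psi\|\,\|e^\Phi(H-E)\psi\|+C\lambda\|\psi\|^2,$$

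which implies (S1).

Apply (S1) to the eigenvalue equation and to its first two $\delta$ derivatives. The gap and the normalization bound the unweighted norms of $\partial_\delta^ju$, so

$$\|\partial_\delta^ju\|_\ell\le\lambda^M\qquad(j=0,1,2).\tag{S2}$$

**(3) WKB expansion.** Insert

$$U=\mathcal N e^{-\lambda\phi}\sec(x/2)\sum_{j\ge0}\lambda^{-j}\chi_j,\qquad E=\lambda(2n+1-2\delta)+\sum_{j\ge0}\lambda^{-j}e_j$$

into $HU=EU$. This gives

$$L\chi_0=0,\qquad L\chi_j=K\chi_{j-1}+\sum_{i<j}e_i\chi_{j-1-i},\tag{S3}$$

where

$$L=2(T\partial_T-n+2\delta\Pi-\gamma sJ),\qquad K=D^2+TD+\tfrac14+\tfrac12T^2 .$$

We seek solutions of parity $(-1)^n$. On Taylor series in $T$, the operator $L$ is triangular. Its diagonal entries on $T^m$ are $2(m-n)$ in the first component, with $m-n$ even, and $2(m-n+2\delta)$ in the second, with $m-n$ odd.

Only the entry for $T^n$ in the first component vanishes, and the others have uniformly bounded inverses. We start $\chi_0$ with the term $((2T)^n,0)$. At each later step, $e_{j-1}$ is fixed by the single solvability condition.

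These series define analytic functions with bounds uniform in $\delta$. To see this, work in a rectangle $|\mathrm{Re}\,T|<T_0$, $|\mathrm{Im}\,T|<\frac12$, with $T_0>\tan(\ell/2)$. There $s=2T/(1+T^2)$ is bounded. After subtracting a Taylor polynomial, we must solve $L\chi=F$ with $F=O(T^{m_0})$.

Along a ray, the propagator of $L\chi=0$ from $\rho T$ to $T$, for $0<\rho\le1$, has norm at most $\rho^{-C_0}$, where

$$C_0=n+\gamma\sup|s|+2\max(0,-\mathrm{Re}\,\delta).$$

Large positive $\delta$ only adds damping. For $m_0>C_0$, the variation-of-constants integral from $\rho=0$ converges to an analytic, uniformly bounded solution. Cauchy estimates on smaller rectangles bound its derivatives and close the induction. The construction is also analytic in $\delta$, in a fixed complex neighborhood of the allowed set.

Now truncate at order $N$, multiply by $\theta$, and normalize to obtain $U_N$. Its residual is $O(\lambda^{M-N})$ even with the weight $e^{\lambda\phi_{2\pi/3}}$, because $\ell'>2\pi/3$. The spectral gap gives the same bound for the eigenvalue error and, with a suitable sign, for $\|u-U_N\|$. Then (S1) yields

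$$\|u-U_N\|_{2\pi/3}=O(\lambda^{M-N}),\tag{S4}$$

with $M$ independent of $N$.

## II. Deriving the tight-binding model

Let a tilde denote translation by one site, $\tilde u(x)=u(x-\pi)$. We define the hopping by

$$\tau_n=u\cdot D\tilde u-\tilde u\cdot Du,\qquad \pi-\ell<x<\ell.\tag{S5}$$

The eigenvalue equation shows that this Wronskian is independent of $x$. Since $\phi(x)+\phi(x-\pi)=2$, Eq. (S2) bounds $\tau_n$ and all nearest-neighbor overlaps by $\lambda^Me^{-2\lambda}$. The same bound holds for their first two $\delta$ derivatives.

Put $w=\theta u$. Then $(H-\epsilon_n)w=-\theta''u-2\theta'Du$ has norm $O(e^{-\beta\lambda/2})$. Integration by parts gives

$$\langle w,(H-\epsilon_n)w\rangle=\int\theta'^2|u|^2dx=O(e^{-\beta\lambda}).$$

For neighboring sites, $\theta=1$ wherever both $w$ and $\tilde\theta'$ are nonzero. Hence

$$\langle w,(H-\epsilon_n)\tilde w\rangle=-\int_0^\pi\tilde\theta'\,\tau_n\,dx=-\tau_n .$$

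More distant translates do not overlap.

Form the Bloch sums $\sum_je^{i\pi kj}w(x-j\pi)$, using one level in case (ii) and the two lowest levels in case (i). Their span is invariant under $H$ up to $O(e^{-\beta\lambda/2})$. By level counting, the rest of the spectrum is at a distance of order $\lambda$. Eliminating it therefore changes the eigenvalues by $O(e^{-\beta\lambda})$.

Symmetric orthonormalization gives the matrix $\mathrm{diag}(\epsilon_a)$ plus the matrix elements of $H-(\epsilon_a+\epsilon_b)/2$ between the Bloch sums $a,b$. The error is $O(\lambda^Me^{-4\lambda})$. This proves (ii) and gives the diagonal of Eq. (3).

In case (i) the two states have opposite parity. Their on-site coupling vanishes, and their couplings to the left and right neighbors have opposite signs. Up to a constant phase, the off-diagonal entry is $2t_f(\delta)\sin\pi k$.

At $\delta=0$, the states are $e^{\gamma Jx}$ times a constant spinor times the spinless state. Consequently

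$$\tau_0(0)=t\cos\pi\gamma,\qquad t_f(0)=t\sin\pi\gamma,$$

where $t$ is the spinless value of (S5). By (S2), $t_f(\delta)^2-t_f(0)^2=O(\delta\lambda^Me^{-4\lambda})$.

The WKB form gives $\|\Pi u\|^2=O(\lambda^{-1})$, so $\partial_\delta\epsilon_0=-2\lambda\langle u,Zu\rangle=-2\lambda+O(1)$. The diagonal entries of Eq. (3) therefore differ by $2\Omega_R[1+O(\lambda^{-1})]$. Replacing $t_f(\delta)$ by $t_f(0)$ then shifts the eigenvalues by only $O(\lambda^Me^{-4\lambda})$. This proves (i).

## III. Evaluating the hopping

By (S4), replacing $u$ with $U_N$ changes the Wronskian by $O(\lambda^{M-N}e^{-2\lambda})$ in $L^1(\pi/3,2\pi/3)$. The exact Wronskian is constant, so every coefficient of its expansion is constant and can be evaluated at $x=\pi/2$. Using $\tilde u(x)=(-1)^nZu(\pi-x)$, we obtain the uniform asymptotic expansion

$$\tau_n\sim-2(-1)^n\,U\cdot ZDU\big|_{x=\pi/2}.\tag{S6}$$

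**(1) Leading order.** Write $\chi_0=(2T)^nv$ with $v=(f,g)$ and $v(0)=(1,0)$. The orbital index drops out of $L\chi_0=0$:

$$f'=-\gamma g,\qquad g'=\gamma f-\frac{2\delta}{s}g .\tag{S7}$$

With $z=\sin^2(x/2)$, this becomes

$$z(1-z)f_{zz}+(\tfrac12+\delta-z)f_z+\gamma^2f=0,$$

so $f={}_2F_1(\gamma,-\gamma;\frac12+\delta;z)$.

Equation (S7) shows that $f(x)f(\pi-x)-g(x)g(\pi-x)$ is constant. For $\delta\ge0$ it also gives $|v|\le1$. Letting $x\to\pi$ and using Gauss's summation formula, we find

$$v\cdot Zv\big|_{\pi/2}={}_2F_1(\gamma,-\gamma;\tfrac12+\delta;1)=R(\delta).\tag{S8}$$

Analytic continuation extends this identity to all allowed $\delta$.

To normalize $U$, note that (S3) gives $\chi_j=O(x^{n-2j})$. With $\zeta=\sqrt\lambda\,x$, the first component of $\lambda^{n/2}\sum_j\lambda^{-j}\chi_j$ therefore tends to a monic polynomial $p(\zeta)$ of degree $n$. It satisfies $p''-2\zeta p'+2np=0$, so it is the monic Hermite polynomial. By parity, the corrections are $O(\lambda^{-1})$ in the first component and $O(\lambda^{-1/2})$ in the second. Thus

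$$\mathcal N^{-2}=\sqrt\pi\,n!\,2^{-n}\lambda^{-n-1/2}[1+O(\lambda^{-1})].$$

Equation (S6) gives $\tau_n=4(-4)^n\lambda\mathcal N^2e^{-2\lambda}[R+O(\lambda^{-1})]$. This reproduces Eq. (2) at $\gamma=0$ and proves Eq. (5).

**(2) First correction for $n=0$.** Write (S7) as $v'=Av$ with $A=\gamma J-2\delta\Pi/s$. Then $L=2s(\partial_x-A)$, $g'(0)=r$, and

$$Kv=\left[\frac{4\delta^2-2\delta+4\delta c}{s^2}\Pi-\frac{2\delta\gamma}{s}X+\frac14+\frac{T^2}2\right]v .$$

The first component of $L\chi_1=(K+e_0)v$ at $x=0$ requires $e_0=2\delta\gamma r-\frac14$. This proves Eq. (7).

Define

$$G=\frac{T^2}8-\frac{\delta+(\delta^2-\delta/2)c}{s^2}\Pi+\frac{\delta r}{2s}(X+2\delta cJ).$$

Using $[\Pi,J]=X$, $[X,J]=2Z$ and $[X,\Pi]=-J$, one finds

$$2s(G'+[G,A])-4b\Pi=\frac{4\delta^2-2\delta+4\delta c}{s^2}\Pi-\frac{2\delta\gamma}sX+\frac{T^2}2+2\delta\gamma r .$$

Since $L\,\partial_\delta v=-4\Pi v$, a solution is

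$$\chi_1=Gv+b\,\partial_\delta v .$$

The poles at $x=0$ cancel, and $\chi_1(0)=(\frac12\delta(1-2\delta)r^2,\,0)$. This value is uniformly bounded, so $\chi_1$ differs from the solution of Sec. I by at most a bounded multiple of $v$.

Near the origin,

$$2\phi=x^2-\frac{x^4}{12}+\cdots,\qquad \sec^2\frac x2=1+\frac{x^2}4+\cdots,\qquad |v|^2=1-2\delta r^2x^2+\cdots .$$

Gaussian integration gives

$$\mathcal N^{-2}=\sqrt{\frac\pi\lambda}\left[1+\frac{3/16-2\delta^2r^2}{\lambda}+O(\lambda^{-2})\right].$$

At $x=\pi/2$, Eq. (S8) and the form of $G$ give

$$2v\cdot Z\chi_1=\tfrac14R+2\delta g^2+b\,\partial_\delta R,\qquad v\cdot ZDv=2\delta g^2 .$$

Substitution into (S6) yields

$$\tau_0=4\mathcal N^2e^{-2\lambda}\left[\lambda R+2v\cdot Z\chi_1-\tfrac12R-v\cdot ZDv+O(\lambda^{-1})\right].$$

The $g^2$ terms cancel, leaving

$$\tau_0=\frac{4\lambda^{3/2}e^{-2\lambda}}{\sqrt\pi}\left[R+\frac{(2\delta^2r^2-\frac7{16})R+b\,\partial_\delta R}\lambda+O(\lambda^{-2})\right].$$

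At $\gamma=0$ this reproduces the known Mathieu correction $-7/(16\lambda)$. Dividing by that case proves Eq. (6).

**(3) Small $\delta$.** Let $F(\delta)$ be the remainder in the expansion of $\tau_0/t$, taken far enough that $F=O(\lambda^{-N})$ on $|\delta|\le\frac14$. By (S2), $F''=O(\lambda^M)$ with $M$ independent of $N$. Taylor's formula with step $\lambda^{-(M+N)/2}$ gives $F'=O(\lambda^{(M-N)/2})$.

Hence $\partial_\delta\tau_0=t[\partial_\delta R+O(\lambda^{-1})]$. Since $\tau_0(0)=tR(0)$ exactly,

$$\tau_0(\delta)=t\,[R(\delta)+O(|\delta|/\lambda)],$$

as used in Eq. (8).

## IV. Exact solution at $q=3k_L/2$

We use a terminating ansatz of the kind known for the Whittaker–Hill equation and the Rabi model [11]. In the original spin basis,

$$\begin{aligned}&e^{-\lambda\cos x}\left[(p_x-\gamma)^2+\lambda^2s^2\right]e^{\lambda\cos x}e^{ijx}\\&\quad=(j-\gamma)^2e^{ijx}+\lambda(j-\gamma+\tfrac12)e^{i(j+1)x}-\lambda(j-\gamma-\tfrac12)e^{i(j-1)x}.\end{aligned}$$

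Set $\gamma=\frac32$ and take

$$\psi_\uparrow=e^{\lambda\cos x}(\Omega_R+2\lambda e^{ix}),\qquad\psi_\downarrow(x)=-\psi_\uparrow(-x),\qquad E=\tfrac14-\tfrac12\Omega_R .$$

In the spin-up equation, the coefficients of $e^{\pm ix}$ match identically. The constant term matches when $\Omega_R^2-4\Omega_R=4\lambda^2$, which is Eq. (12). The spin-down equation follows by reflection.

The Hamiltonian changes momentum only by $0$ or $\pm2$. The even and odd Fourier harmonics of $\psi$ are therefore separate Bloch eigenstates with the same energy, at $k=0$ and $k=k_L$.

It remains to show that both belong to the lowest band. After reversing the sign of the down component, all off-diagonal plane-wave matrix elements of $H$ are nonpositive. A ground state at each $k$ can thus be chosen with nonnegative coefficients. Our two states have strictly positive coefficients in this basis, because $e^{\lambda\cos x}$ does. They cannot be orthogonal to those ground states, so $E=E_1(0)=E_1(k_L)$.

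## V. The band gap in 2D

Let $\mathcal E_n(k)$ be the bands of $h_0=p_x^2+\lambda^2s^2$. The 2D energies are $E_i(k_x)+\mathcal E_n(k_y)$. The gap above the bands $E_1+\mathcal E_0$ and $E_2+\mathcal E_0$ is $\Delta=\min(\Delta_a,\Delta_b)$, where

$$\Delta_a=\min E_1+\min\mathcal E_1-\max E_2-\max\mathcal E_0,\qquad\Delta_b=\min E_3-\max E_2-w_0 .$$

We treat three ranges, with $\xi\le\frac14$ chosen in the second.

**(1) $0\le\delta\le\frac12-\xi$.** Level counting gives $\Delta_{a,b}=\omega-2\Omega_R+O(\sqrt\lambda)>0$.

**(2) $|\delta-\frac12|\le\xi$.** The lower-spin level $n=1$ and the upper-spin level $n=0$ are coupled by $2\gamma J\partial_x$. The squared matrix element is $\Lambda^2=2\gamma^2\lambda[1+o(1)]$.

This operator has norm $O(\sqrt\lambda)$ on the low-lying states, and all other levels are at a distance of order $\lambda$. Eliminating them changes the energies by $O(1)$, with a constant independent of $\xi$. With $d=\Omega_R-\lambda$,

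$$E_1=\lambda-\Omega_R+O(1),\qquad E_{2,3}=3\lambda-\Omega_R+d\mp\sqrt{d^2+\Lambda^2}+O(1).$$

Since $d\le2\xi\lambda$ and $\Lambda^2\ge\gamma^2\lambda$,

$$\Delta_a\ge\sqrt{d^2+\gamma^2\lambda}-d-C\ge\frac{\gamma^2}{4\xi}-C-o(1),\qquad\Delta_b\ge2\gamma\sqrt\lambda-C .$$

Both are positive for a sufficiently small fixed $\xi$ and large $\lambda$.

**(3) $\delta\ge\frac12+\xi$.** Level counting shows that $\Delta_b$ is positive and of order $\lambda$. For $n=0,1$, write $E_{n+1}=\gamma^2-\Omega_R+e$. Eliminating the upper spin component shows that $e$ is an eigenvalue of $h_0-Q$, where

$$Q=4\gamma^2p_x(h_0+2\Omega_R-e)^{-1}p_x,\qquad0\le Q\le\frac{C}{\Omega_R}h_0 .$$

This relative bound and the spacing of the levels of $h_0$ give

$$e=\mathcal E_n(k)-\langle Q\rangle_n+O(\lambda/\Omega_R^2).$$

The resolvent in $Q$ has norm $O(1/\Omega_R)$. The oscillator matrix elements of $p_x$ therefore give, uniformly in $k$ and $\Omega_R$,

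$$\langle Q\rangle_n=\gamma^2\omega\left[\frac{n+1}{2\Omega_R+\omega}+\frac n{2\Omega_R-\omega}\right]+o(\omega/\Omega_R).$$

Substitution into $\Delta_a$ gives Eq. (13). That expression is positive for $\Omega_R\le(1-\kappa)\Omega_*$ and negative for $\Omega_R\ge(1+\kappa)\Omega_*$.

In the latter case, the top of $E_2+\mathcal E_0$ lies above the bottom of $E_1+\mathcal E_1$. Its bottom lies below that of $E_1+\mathcal E_1$, because $\langle Q\rangle_1>\langle Q\rangle_0$. The two bands overlap, so there is no gap at two atoms per site. Together with (1) and (2), this proves the statement following Eq. (14).
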